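\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\ca}{\mathfrak{a}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\Beta}{\mathrm{B}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\fp}{fp}
\DeclareMathOperator*{\Res}{Res}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of a theorem of Booker and Lee}
\author{Claude}
\date{Autonomous unpublished manuscript}

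\begin{abstract}
Booker and Lee proved that the Dirichlet series formed from class numbers
of discriminant $t^2+4n$ continue meromorphically to $\C$, and that their
quadratic twists modulo a prime $N$ detect the exceptional eigenvalues for
$\Gamma_0(N)$. We give a short proof of their theorem. In place of the
explicit trace formulas that they quote, it uses one identity for a sum
over binary quadratic forms, and it leaves the contribution of the cusps
unevaluated.
\end{abstract}
\maketitle

\section{Introduction}
In this paper we give a short proof of the theorem of Booker and Lee
\cite[Theorem~1.1]{BL} that relates Selberg's eigenvalue conjecture to
Dirichlet series of class numbers. Their proof takes as given two explicit
trace formulas of Str\"ombergsson \cite{Str}, one for level $1$ and one for
newforms, and transforms them term by term. Earlier, Conrey and Li
\cite{CL} had treated the Hecke operators $T_n$, $n>0$, from first
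principles, and Li \cite{Li} had obtained a related criterion for the
conjecture. That route requires a long analysis of conjugacy classes under
$\Gamma_0(N)$, and it continues the series only to a half-plane. Our proof
assumes no trace formula, and it is short for the following reasons:
\begin{itemize}
\item For determinant $-n$, the diagonal of the kernel is exactly a sum of
$(y/|Q(z,1)|)^{2s+1}$ over quadratic forms $Q$ of discriminant $t^2+4n$.
Every class of forms leads to the same elementary integral.
\item We treat the levels $1$ and $N$ together, without separating out the
newforms. The quadratic twist arises from counting the zeros of $Q$ on
$\PP^1(\F_N)$.
\item We take finite parts of divergent integrals, and record only the
shape of the terms that come from the cusps. There is no need to list the
classes of square discriminant or to match divergences.
\item The Eisenstein term is continued to $\C$ by partial fractions, with
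no shift of contour.
\end{itemize}

The argument is still a computation of a trace, and it owes much to earlier
work. The kernel and the truncation of the cusps are Selberg's, and we use
them as Conrey and Li do; the horoball integral in Lemma~\ref{lem:square}
is that of \cite[Lemma~3.8]{CL}. Sorting the kernel by quadratic forms
follows Zagier's treatment of holomorphic cusp forms \cite{Zag}. The ideas
of using negative determinants, and of applying Rankin--Selberg
orthogonality in the last step, are from \cite{BL}. We do not consider the
two further theorems of \cite{BL}, which rest on summing the trace formula
over square values of $n$.

\subsection{Notation and statement of the main result}
Let $D$ be a positive non-square discriminant, and write $D=D_0\ell^2$ with
$D_0$ fundamental and $\ell>0$. Put $\chi_D=\leg{D}{\cdot}$ and, as in
\cite{BL}, $\psi_D(m)=\chi_{D_0}(m/\gcd(m,\ell))$. Sorting the terms of
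$\sum_{m\ge1}\psi_D(m)m^{-s}$ by $f=\gcd(m,\ell)$ gives
\begin{equation}\label{eqn:Lpsi}
L(s,\psi_D)=\sum_{f\mid\ell}f^{-s}L(s,\chi_{D/f^2}).
\end{equation}
In particular $L(1,\psi_D)\ll\log^2D$. For an integer $n\ge1$ and a prime
$N$, define
$$
Z_n(s)=\sideset{}{'}\sum_t\frac{L(1,\psi_D)}{D^s},\qquad
Z_{n,N}(s)=\sideset{}{'}\sum_t\leg{D}{N}\frac{L(1,\psi_D)}{D^s}.
$$
Here and below, $\sum'$ runs over the $t\in\Z$ for which $D=t^2+4n$ is not
a square. Both series converge absolutely for $\Re(s)>\frac12$. Selberg's
conjecture for $\Gamma_0(N)$ asserts that the Laplacian on
$L^2(\Gamma_0(N)\backslash\HH)$ has no \emph{exceptional} eigenvalue, that
is, none in $(0,\frac14)$.

\begin{theorem}[Booker--Lee]\label{thm:main}
Let $N$ be a prime.
\begin{enumerate}
\item For every $n\ge1$, $Z_n(s)$ continues meromorphically to $\C$. Its
only pole with $\Re(s)>0$ is at $s=\frac12$, and this pole is simple with
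residue $\sigma_{-1}(n)$.
\item For every $n\ge1$ with $\leg{-4n}{N}=-1$, $Z_{n,N}(s)$ continues
meromorphically to $\C$ and has no pole with $\Re(s)>\frac7{64}$.
\item Selberg's conjecture holds for $\Gamma_0(N)$ if and only if, for every
prime $n$ with $\leg{-4n}{N}=-1$, $Z_{n,N}(s)$ has no pole with $\Re(s)>0$.
\end{enumerate}
\end{theorem}

\subsection{Outline of the paper}
Section~\ref{sec:kernel} recalls the spectral theory that we need and
proves the identity for the kernel. In Section~\ref{sec:integration} we
integrate that identity and locate the poles of the resulting series.
Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

\section{The automorphic kernel}\label{sec:kernel}
In this section and the next we fix $n\ge1$, and $q$ is either $1$ or a
prime with $\leg{-4n}{q}=-1$. In the second case $q$ is odd, and it divides
neither $n$ nor any of the numbers $t^2+4n$. All matrix groups are taken
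modulo $\pm1$. Write $z=x+iy$, $d\mu=y^{-2}\,dx\,dy$ and
$X=\Gamma_0(q)\backslash\HH$. For $Y\ge1$, let $X_Y$ be the compact set
left when the cuspidal zones above height $Y$ are removed from $X$.

Let $M$ be the set of integer matrices
$\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of
determinant $-n$ with $q\mid c$, taken modulo $\pm1$. They act on $\HH$ by
$\gamma z=(a\bar z+b)/(c\bar z+d)$. The operator
$$
T_{-n}f(z)=\frac1{\sqrt n}\sum_{\gamma\in\Gamma_0(q)\backslash M}f(\gamma z)
=\frac1{\sqrt n}\sum_{\substack{ad=n\\0\le b<d}}
f\!\left(\frac{-a\bar z+b}{d}\right)
$$
is the usual Hecke operator $T_n$ composed with the reflection
$z\mapsto-\bar z$. It is bounded and self-adjoint on $L^2(X)$, commutes
with the Laplacian, and multiplies constants by $\sigma_1(n)/\sqrt n$. We
use four standard facts, for which see \cite[Chapters~6--8 and~11]{Iwa}.

\smallskip
(a) \emph{Discrete spectrum.} It has an orthonormal basis
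$u_0,u_1,\ldots$, with Laplace eigenvalues $\frac14+r_j^2$ and
$T_{-n}u_j=\tau_ju_j$. The function $u_0$ is constant, the others are cusp
forms, and $\#\{j:|r_j|\le T\}\ll T^2$ for $T\ge1$.

(b) \emph{Eisenstein series.} The series $E_\ca(z,w)$ attached to the
$\kappa\le2$ cusps are linear combinations of the level $1$ series $E(z,w)$
and $E(qz,w)$. Hence $T_{-n}$ multiplies $E_\ca(\cdot,\frac12+ir)$ by
$\tau(r)=\sum_{ad=n}(a/d)^{ir}$. The scattering matrix $\Phi(w)$ is unitary
on $\Re(w)=\frac12$. With $\xi(w)=\pi^{-w/2}\Gamma(w/2)\zeta(w)$, its
determinant is
$$
\varphi(w)=\frac{\xi(2-2w)}{\xi(2w)}\quad\mbox{if }q=1,\qquad
\varphi(w)=\frac{\xi(2-2w)^2}{\xi(2w)^2}\cdot\frac{q^{2-2w}-1}{q^{2w}-1}
\quad\mbox{if }q>1.
$$
So $\frac{\varphi'}{\varphi}(\frac12+ir)$ is an even meromorphic function
of $r$ with no real poles. By the classical bound for $\zeta'/\zeta$ on the
$1$-line, it grows at most polynomially on $\R$.

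(c) \emph{Spectral expansion.} Let $k$ be a point-pair invariant whose
transform $h(r)=\int_\HH k(i,z)y^{\frac12+ir}\,d\mu$ is even, holomorphic
and $O((1+|r|)^{-3})$ in a strip $|\Im(r)|\le\frac12+\varepsilon$. Then,
absolutely and locally uniformly,
$$
\sum_{\gamma\in\Gamma_0(q)}k(z,\gamma z')
=\sum_jh(r_j)u_j(z)\overline{u_j(z')}
+\frac1{4\pi}\int_\R h(r)\sum_\ca E_\ca(z,\tfrac12+ir)
\overline{E_\ca(z',\tfrac12+ir)}\,dr.
$$

(d) \emph{Maass--Selberg relation.} Let $E_\ca^Y$ be $E_\ca$ with its
constant terms deleted outside $X_Y$, and put
$\omega(r)=\Tr\Phi(\frac12+ir)$, which is smooth and bounded on $\R$. For
real $r\ne0$,
\begin{equation}\label{eqn:MS}
\sum_\ca\bigl\|E_\ca^Y(\cdot,\tfrac12+ir)\bigr\|^2
=2\kappa\log Y-\frac{\varphi'}{\varphi}(\tfrac12+ir)
+\frac{\omega(-r)Y^{2ir}-\omega(r)Y^{-2ir}}{2ir}.
\end{equation}

\smallskip
Let $\QQ_q(D)$ be the set of integral binary quadratic forms $Q$, primitive
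or not, that have discriminant $D$ and satisfy $q\mid Q(1,0)$. It is stable
under $\Gamma_0(q)$. With $\Beta$ denoting the Beta function, put
\begin{gather*}
\beta(s)=\Beta(s,\tfrac12)=\int_0^\pi(\sin\vartheta)^{2s-1}\,d\vartheta,
\qquad h_s(r)=\frac{\Gamma(s+ir)\Gamma(s-ir)}{\Gamma(2s)},\\
F_Q(z)=\left(\frac{y}{|Q(z,1)|}\right)^{2s+1},\qquad
G_D(z)=\frac1{2\beta(s)}\sum_{Q\in\QQ_q(D)}F_Q(z).
\end{gather*}

\begin{proposition}\label{prop:kernel}
For real $s>\frac12$ we have
\begin{equation}\label{eqn:kernel}
n^s\sum_{t\in\Z}G_{t^2+4n}(z)=\sum_j\tau_jh_s(r_j)|u_j(z)|^2+\mathcal{E}(z),
\end{equation}
where
$$
\mathcal{E}(z)=\frac1{4\pi}\int_\R\tau(r)h_s(r)
\sum_\ca\bigl|E_\ca(z,\tfrac12+ir)\bigr|^2\,dr.
$$
\end{proposition}
\begin{proof}
Take the point-pair invariant
$k(z,z')=\bigl(\sqrt{yy'}/|z-\overline{z'}|\bigr)^{2s+1}$. Its transform is
$$
\int_0^\infty\!\!\int_\R\frac{y^{s-1+ir}\,dx\,dy}{(x^2+(1+y)^2)^{s+\frac12}}
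=\beta(s)\int_0^\infty\frac{y^{s-1+ir}}{(1+y)^{2s}}\,dy=\beta(s)h_s(r),
$$
so (c) applies. Apply $T_{-n}$ in the variable $z'$, set $z'=z$ and divide
by $\beta(s)$. The right-hand side of (c) becomes that of
\eqref{eqn:kernel}, and the left-hand side becomes
$\beta(s)^{-1}n^{-1/2}\sum_{\gamma\in M}k(z,\gamma z)$.

To $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$
attach $t=a+d$ and the form with $Q(z,1)=cz^2+(d-a)z-b$. This is a
bijection from the matrices of determinant $-n$ with $q\mid c$ to the pairs
$(t,Q)$ with $Q\in\QQ_q(t^2+4n)$. Since
$$
\Im(\gamma z)=\frac{ny}{|cz+d|^2}\quad\mbox{and}\quad
z-\overline{\gamma z}=\frac{Q(z,1)}{cz+d},
$$
we have $k(z,\gamma z)=n^{s+\frac12}F_Q(z)$. The factor $\frac12$ in $G_D$
accounts for identifying $\gamma$ with $-\gamma$.
\end{proof}

\section{Integration of the kernel}\label{sec:integration}
Put $\nu(D)=1$ if $q=1$ and $\nu(D)=1+\leg{D}{q}$ otherwise. For
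$0<\theta\le\frac12$, let $V_q(\theta)\subset L^2(X)$ be the eigenspace of
the Laplacian with eigenvalue $\frac14-\theta^2$.

\begin{proposition}\label{prop:poles}
The series $S_q(s)=\sum_t'\nu(D)L(1,\psi_D)D^{-s}$ continues
meromorphically to $\C$. In $\Re(s)>0$ its poles are simple and lie in
$(0,\frac12]$, and
$$
\Res_{s=\theta}S_q(s)=n^{-\theta}\Tr T_{-n}|_{V_q(\theta)}
\qquad(0<\theta\le\tfrac12).
$$
\end{proposition}

We prove this by integrating \eqref{eqn:kernel} over $X$. If
$\int_{X_Y}F\,d\mu=A\log Y+C+o(1)$ as $Y\to\infty$, we call $C$ the
\emph{finite part} and write $\fp\int_XF\,d\mu=C$. This operation is
linear, and it agrees with the integral when $F$ is integrable. In the next
three lemmas $s>\frac12$ is real, and $D=t^2+4n$ for some $t\in\Z$.

For $g\in\SL_2(\R)$ we have $F_{Q\circ g}(z)=F_Q(gz)$. Given $Q$ of
discriminant $D$, choose $g$ sending $\infty$ and $0$ to the roots of $Q$,
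so that $(Q\circ g)(z,1)=\pm\sqrt D\,z$. In the polar coordinates
$z=\rho e^{i\vartheta}$ this gives
\begin{equation}\label{eqn:polar}
F_Q(gz)\,d\mu=D^{-s-\frac12}(\sin\vartheta)^{2s-1}\,d\vartheta\,
\frac{d\rho}{\rho}.
\end{equation}

\begin{lemma}\label{lem:nonsquare}
If $D$ is not a square, then $\int_XG_D\,d\mu=\nu(D)L(1,\psi_D)D^{-s}$.
\end{lemma}
\begin{proof}
Suppose first that $q=1$. Each form of discriminant $D$ is $f$ times a
primitive form of discriminant $\delta=D/f^2$, for some $f\mid\ell$. Let
$\hh(\delta)$ be the number of $\SL_2(\Z)$-classes of such primitive forms,
and let $\eta_\delta=(u+v\sqrt\delta)/2$, where $(u,v)$ is the least
positive solution of $u^2-\delta v^2=4$. The stabilizer of each form is
generated by a matrix with eigenvalues $\eta_\delta^{\pm1}$, and
Dirichlet's formula reads
$\hh(\delta)\log\eta_\delta=\sqrt\delta\,L(1,\chi_\delta)$, whether or not
$\delta$ is fundamental \cite[Part Four]{Lan}. The sum over one class
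therefore unfolds to the integral of \eqref{eqn:polar} over
$1\le\rho<\eta_\delta^2$. Hence, by \eqref{eqn:Lpsi},
$$
\int_XG_D\,d\mu
=D^{-s-\frac12}\sum_{f\mid\ell}\hh(D/f^2)\log\eta_{D/f^2}
=L(1,\psi_D)D^{-s}.
$$

For $q>1$, the integral equals that of
$\sum_{g\in\Gamma_0(q)\backslash\SL_2(\Z)}G_D(gz)$ over
$\SL_2(\Z)\backslash\HH$. A form $Q\in\QQ_1(D)$ occurs in this sum once for
each coset with $Q\circ g^{-1}\in\QQ_q(D)$, that is, whenever $Q$ vanishes
modulo $q$ at the first column of $g^{-1}$. These columns run over
$\PP^1(\F_q)$, on which $Q$ has $1+\leg{D}{q}$ zeros because $q\nmid2D$. So
the integral is $\nu(D)$ times the one for level $1$.
\end{proof}

\begin{lemma}\label{lem:square}
If $D$ is a square, then there are constants $A_D,B_D$, independent of $s$,
such that
$\fp\int_XG_D\,d\mu=D^{-s}\bigl(A_D-B_D\frac{\beta'}{\beta}(s)\bigr)$.
\end{lemma}
\begin{proof}
The set $\QQ_q(D)$ consists of finitely many $\Gamma_0(q)$-classes. The
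roots of each form $Q$ in it are rational, so an element of $\Gamma_0(q)$
fixing $Q$ has rational eigenvalues and is trivial. Thus the sum over the
class of $Q$, integrated over $X_Y$, unfolds to the integral of $F_Q$ over
the preimage of $X_Y$ in $\HH$. This preimage is the complement of a family
of disjoint horoballs, one at each point of $\PP^1(\Q)$.

In the coordinates of \eqref{eqn:polar}, the horoballs at the two roots of
$Q$ are $\Im(z)>aY$ and $\Im(-1/z)>bY$, for some constants $a,b>0$. Their
complement is the region $\sin\vartheta/(bY)\le\rho\le aY/\sin\vartheta$,
over which the integral is
$$
D^{-s-\frac12}\int_0^\pi(\sin\vartheta)^{2s-1}
\log\frac{abY^2}{\sin^2\vartheta}\,d\vartheta
=D^{-s-\frac12}\bigl(\beta(s)\log(abY^2)-\beta'(s)\bigr).
$$
The union of the other horoballs lies in the corresponding region for
$Y=1$, where $F_Q$ is integrable, and it decreases to the empty set as
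$Y\to\infty$. Removing it therefore changes the integral by $o(1)$. Now sum
over the classes and divide by $2\beta(s)$.
\end{proof}

\begin{lemma}\label{lem:eisenstein}
With $m(r)=\tau(r)\frac{\varphi'}{\varphi}(\frac12+ir)$, we have
$$
\fp\int_X\mathcal{E}\,d\mu=\frac14\omega(0)\tau(0)h_s(0)
-\frac1{4\pi}\int_\R h_s(r)m(r)\,dr.
$$
\end{lemma}
\begin{proof}
The function $H(r)=\tau(r)h_s(r)$ is smooth and decays exponentially. We
have
$$
\int_{X_Y}|E_\ca|^2\,d\mu
=\|E_\ca^Y\|^2-\int_{X\setminus X_Y}|E_\ca^1|^2\,d\mu.
$$
The last integral tends to $0$ as $Y\to\infty$. It is at most
$\|E_\ca^1\|^2$, which is polynomially bounded in $r$ by \eqref{eqn:MS}, so
by dominated convergence its integral against $H$ is $o(1)$.

It remains to integrate \eqref{eqn:MS} against $H/(4\pi)$. The first term
gives a multiple of $\log Y$, and the second gives the integral in the
statement. In the third, the Riemann--Lebesgue lemma lets us replace
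$\omega(\pm r)$ by $\omega(0)$ with error $o(1)$, since
$H(r)(\omega(\pm r)-\omega(0))/r$ is integrable. This leaves
$$
\frac{\omega(0)}{4\pi}\int_\R H(r)\frac{\sin(2r\log Y)}{r}\,dr
=\frac14\omega(0)H(0)+o(1).\qedhere
$$
\end{proof}

\begin{lemma}\label{lem:continuation}
Let $m$ be an even meromorphic function on $\C$, with no real poles and at
most polynomial growth on $\R$. Then
$I(s)=\int_\R\Gamma(s+ir)\Gamma(s-ir)m(r)\,dr$ is holomorphic for
$\Re(s)>0$ and continues meromorphically to $\C$.
\end{lemma}
\begin{proof}
The first claim follows from Stirling's formula. Fix an integer $K\ge1$ and
put $W(r,s)=\Gamma(s+K+ir)\Gamma(s+K-ir)m(r)$. This is even in $r$ and
holomorphic near $\R\times\{\Re(s)>-K\}$, and it decays exponentially as
$r\to\pm\infty$, locally uniformly in $s$. The integrand of $I(s)$ is
$W(r,s)/\prod_{k=0}^{K-1}(r^2+(s+k)^2)$. By partial fractions in $r^2$,
$I(s)$ is a linear combination, with coefficients rational in $s$, of the
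integrals
$$
\int_\R\frac{W(r,s)}{r^2+w^2}\,dr
=\frac{\pi}{w}W(iw,s)+\int_\R\frac{W(r,s)-W(iw,s)}{r^2+w^2}\,dr,
$$
where $w=s+k$ and $0\le k<K$. The function
$W(iw,s)=\Gamma(K-k)\Gamma(2s+K+k)m(iw)$ is meromorphic in $s$. In the last
integral the numerator is even in $r$ and vanishes at $r=\pm iw$, so the
denominator introduces no singularity, and the integrand is $O(r^{-2})$ at
infinity. Hence that integral is meromorphic for $\Re(s)>-K$, with at most
the poles of $W(iw,s)$. Since $K$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:poles}]
Take finite parts in \eqref{eqn:kernel}. The terms with $D$ not a square
are positive, so by Lemma~\ref{lem:nonsquare} their sum is integrable, with
integral $n^sS_q(s)$. The other terms on the left are finite in number,
since $t^2+4n$ can be a square only if $|t|<n$. The sum over $j$ may be
integrated termwise, by (a) and Stirling's formula. With
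Lemmas~\ref{lem:square} and~\ref{lem:eisenstein} we get, for real
$s>\frac12$,
\begin{equation}\label{eqn:final}
\begin{aligned}
n^sS_q(s)=\sum_j\tau_jh_s(r_j)
&+\frac14\omega(0)\tau(0)h_s(0)-\frac1{4\pi}\int_\R h_s(r)m(r)\,dr\\
&-\sum_{\substack{t\in\Z\\D=t^2+4n\text{ a square}}}
\Bigl(\frac{n}{D}\Bigr)^s\Bigl(A_D-B_D\frac{\beta'}{\beta}(s)\Bigr).
\end{aligned}
\end{equation}
Every term after the sum over $j$ continues meromorphically to $\C$ and is
holomorphic for $\Re(s)>0$. For the integral this follows from (b) and
Lemma~\ref{lem:continuation}, and for the last sum it holds because
$\beta(s)=\sqrt\pi\,\Gamma(s)/\Gamma(s+\frac12)$ has no zero or pole with
$\Re(s)>0$.

For large real $r$ we have $h_s(r)\ll e^{-|r|}$, uniformly for $s$ in any
compact set. So by (a) the sum over $j$ is meromorphic on $\C$ as well. If
$r_j$ is real, then $h_s(r_j)$ is holomorphic for $\Re(s)>0$. Otherwise
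$r_j=\pm i\theta$ with $0<\theta\le\frac12$, and the only pole of
$h_s(r_j)$ with $\Re(s)>0$ is a simple one at $s=\theta$, of residue $1$.
\end{proof}

\begin{remark}
The constants in \eqref{eqn:final} are not needed, but they provide a
check. For $q=1$ we have $\omega(0)=-1$. The classes of discriminant
$\ell^2$ are represented by $Q(z,1)=\ell z+c$ with $0\le c<\ell$, and for
these $ab=(\ell/\gcd(c,\ell))^2$ in the proof of Lemma~\ref{lem:square}.
With these values, \eqref{eqn:final} becomes the formula for $T_{-n}$ in
\cite[Proposition~3.1]{BL}.
\end{remark}

\section{Proof of the main result}\label{sec:proof}
Besides the basic theory of newforms, we need three results on the
spectrum. They play the same roles in \cite{BL}.
\begin{enumerate}
\item[(i)] There is no exceptional eigenvalue for $\Gamma_0(2)$, and hence
none for $\SL_2(\Z)$ \cite{Hux}.
\item[(ii)] Every exceptional eigenvalue $\frac14-\theta^2$ for
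$\Gamma_0(N)$ has $\theta\le\frac7{64}$ \cite{KS}.
\item[(iii)] Let $f$ and $g$ be normalized Maass newforms of any levels,
with trivial character and Hecke eigenvalues $\lambda_f(p)$ and
$\lambda_g(p)$. Then $\sum_{p\le x}\lambda_f(p)\lambda_g(p)/p$ is
$\log\log x+O(1)$ if $f=g$, and $O(1)$ otherwise \cite{LWY}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $Z_n=S_1$, and $V_q(\frac12)$ consists of the constants. So by (i)
and Proposition~\ref{prop:poles}, the only pole of $Z_n$ with $\Re(s)>0$ is
a simple one at $s=\frac12$, with residue
$n^{-1/2}\cdot\sigma_1(n)/\sqrt n=\sigma_{-1}(n)$. This proves (1).

If $\leg{-4n}{N}=-1$, then $Z_{n,N}=S_N-S_1$, and the poles at $s=\frac12$
cancel. Thus $Z_{n,N}$ is meromorphic on $\C$, its poles with $\Re(s)>0$
are simple and lie in $(0,\frac12)$, and
\begin{equation}\label{eqn:residue}
\Res_{s=\theta}Z_{n,N}(s)=n^{-\theta}\Tr T_{-n}|_{V_N(\theta)}
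\qquad(0<\theta<\tfrac12).
\end{equation}
Now (2) follows from (ii). Moreover, Selberg's conjecture for $\Gamma_0(N)$
implies that there is no pole with $\Re(s)>0$, which is one direction
of~(3).

For the converse, suppose that $V=V_N(\theta)\ne0$ for some
$\theta\in(0,\frac12)$. By (i), $N$ is odd and $V$ contains no oldforms.
Hence $V$ has a basis of normalized newforms $f_1,\ldots,f_k$ of level $N$,
with $f_j(-\bar z)=\epsilon_jf_j(z)$ and $\epsilon_j=\pm1$, and
$\Tr T_{-p}|_V=\sum_j\epsilon_j\lambda_{f_j}(p)$ for primes $p\ne N$. Put
$\chi=\leg{\cdot}{N}$. The twist $f_1\otimes\chi$ is a newform of level
$N^2$ with trivial character, so it differs from every $f_j$. Therefore, by
(iii),
$$
\sum_{\substack{p\le x\\p\ne N}}
\frac{\bigl(1-\chi(-1)\chi(p)\bigr)\lambda_{f_1}(p)}{p}\,\Tr T_{-p}|_V
=\epsilon_1\log\log x+O(1).
$$
In particular, some term of the sum is non-zero. The corresponding prime
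$p$ has $\leg{-4p}{N}=-1$ and $\Tr T_{-p}|_V\ne0$. By \eqref{eqn:residue},
$Z_{p,N}(s)$ has a pole at $s=\theta>0$, which completes the proof of~(3).
\end{proof}

\begin{thebibliography}{LWY}
\bibitem[BL]{BL}
A.~R. Booker and M.~Lee, \emph{The Selberg trace formula as a Dirichlet
series}, Forum Math. \textbf{29} (2017), 519--542; arXiv:1509.04323.

\bibitem[CL]{CL}
J.~B. Conrey and X.-J. Li, \emph{On the trace of Hecke operators for Maass
forms for congruence subgroups}, Forum Math. \textbf{13} (2001), 447--484;
arXiv:math/9907197.

\bibitem[Hux]{Hux}
M.~N. Huxley, \emph{Introduction to Kloostermania}, Banach Center Publ.
\textbf{17} (1985), 217--306.

\bibitem[Iwa]{Iwa}
H.~Iwaniec, \emph{Spectral methods of automorphic forms}, 2nd ed., Grad.
Stud. Math. 53, Amer. Math. Soc., 2002.

\bibitem[KS]{KS}
H.~H. Kim and P.~Sarnak, \emph{Refined estimates towards the Ramanujan and
Selberg conjectures}, Appendix~2 to H.~H. Kim, J. Amer. Math. Soc.
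\textbf{16} (2003), 139--183.

\bibitem[Lan]{Lan}
E.~Landau, \emph{Elementary number theory}, Chelsea, 1958.

\bibitem[Li]{Li}
X.-J. Li, \emph{On exceptional eigenvalues of the Laplacian for
$\Gamma_0(N)$}, Proc. Amer. Math. Soc. \textbf{136} (2008), 1945--1953;
arXiv:math/0610120.

\bibitem[LWY]{LWY}
J.~Liu, Y.~Wang and Y.~Ye, \emph{A proof of Selberg's orthogonality for
automorphic $L$-functions}, Manuscripta Math. \textbf{118} (2005),
135--149.

\bibitem[Str]{Str}
A.~Str\"ombergsson, \emph{Explicit trace formula for Hecke operators},
preprint.

\bibitem[Zag]{Zag}
D.~Zagier, \emph{Modular forms whose Fourier coefficients involve
zeta-functions of quadratic fields}, Modular functions of one variable VI,
Lecture Notes in Math. 627, Springer, 1977, 105--169.
\end{thebibliography}
\end{document}
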